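\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Witt}{W}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Her}{{\mathbb H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
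\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Signatures in free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local-global principles for hermitian forms over the complex free
skew field. An invertible hermitian matrix of noncommutative rational
functions has constant signature on hermitian matrix tuples of each size if
and only if it is congruent to a diagonal matrix whose entries are, up to
sign, sums of hermitian squares. The same holds on every free spectrahedron,
with weighted squares. This is a free analogue of Pfister's local-global
principle, and its definite case is the solution of Hilbert's 17th problem in
free skew fields. Next, we show that size and signatures at tuples that are
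selfadjoint for an indefinite inner product classify hermitian forms up to
congruence. We also characterise noncommutative rational functions with
positive determinant, and show that signatures separate the components of a
hermitian invertibility set up to a common direct summand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

By Sylvester's law of inertia, an invertible hermitian matrix is determined
up to congruence by its size and its signature. A matrix of rational
functions has a signature at every real point, and real algebra asks how much
these signatures know. Artin's solution of Hilbert's 17th problem \cite{Art27}
treats definite matrices. Pfister's local-global principle \cite{Pfi66}
identifies the quadratic forms all of whose signatures vanish, and Lewis and
Unger \cite{LU03} extended it to central simple algebras with involution.
Mah\'e \cite{Mah82} proved that signatures separate the connected components
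of a real affine variety. In one variable, hermitian matrix polynomials of
constant signature admit the indefinite spectral factorisations used in
control theory; see Gohberg, Lancaster and Rodman \cite{GLR82}.

For freely noncommuting variables, the points are matrix tuples of all sizes,
and the definite case is well understood. Helton \cite{Hel02} and McCullough
\cite{McC01} proved that positive noncommutative polynomials are sums of
hermitian squares, and \cite{HKM12} gives the corresponding certificate on
free spectrahedra. Noncommutative rational functions were treated under
regularity assumptions in \cite{KPV17,Pas18}, and in general by
Vol\v{c}i\v{c} \cite{Vol21}, who thereby solved Hilbert's 17th problem in free
skew fields. Polynomials whose signature varies appear in the real
Nullstellensatz of Helton, Klep and Vol\v{c}i\v{c} \cite{HKV22}.

Klep and Vol\v{c}i\v{c} \cite{KV26} recently determined what two other
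classical invariants detect in a free skew field. Traces of matrix evaluations
vanish exactly on sums of additive commutators, and determinants equal one
exactly on products of multiplicative commutators. General algebraic
constraints on eigenvalues are studied in \cite{Eig26}. The present paper
settles the corresponding problem for the signature. We obtain free versions
of the theorems of Sylvester, Pfister and Mah\'e, and the rational
Positivstellensatz of \cite{Vol21} is recovered as a special case.

\subsection{Notation}\label{ss:notation}
Let $R=\C\langle x_1,\dots,x_g\rangle$ be the free algebra and $U$ the free
skew field, that is, the universal skew field of fractions of $R$
\cite[Chapter~7]{Coh}. Both carry the conjugate-linear involution with
$x_i^*=x_i$. A \emph{form} is a matrix $H\in\GL_d(U)$ with $H^*=H$. Forms $H$
and $K$ are \emph{congruent}, $H\cong K$, if $K=S^*HS$ for some
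$S\in\GL_d(U)$. For an invertible matrix $H$ over $U$, let $\dom^\times H$ be
the set of matrix tuples $X$ such that all entries of $H$ are defined at $X$
and $H(X)$ is invertible.

Let $\Her_n$ be the real space of hermitian $n\times n$ matrices. The
signature $\sig A$ of $A\in\Her_n$ is the number of positive eigenvalues minus
the number of negative ones. Throughout, we fix a monic pencil
$\Lambda=I+\Lambda_1x_1+\dots+\Lambda_gx_g$ with $\Lambda_i\in\Her_e$. Its open
\emph{free spectrahedron} and its \emph{rational quadratic module} are
\begin{align*}
\cD&=\bigsqcup_{n\in\N}\cD_n,\qquad
\cD_n=\{X\in\Her_n^g\colon \Lambda(X)\succ0\},\\
\cQ&=\Big\{\sum_k s_k^*s_k+\sum_k t_k^*\Lambda t_k\colon
s_k\in U,\ t_k\in U^e\Big\},
\end{align*}
where the sums are finite. The principal case is $\Lambda=1$. Then $\cD$
consists of all hermitian tuples, and $\cQ$ of all sums of hermitian squares.

\subsection{Main results}\label{ss:results}

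The central theorem says that a signature can stay constant only for an
evident algebraic reason.

\begin{mainthm}\label{thm:A}
The following are equivalent for a form $H$ over $U$:
\begin{enumerate}[\rm (i)]
\item for every $n$, the function $\sig H(X)$ is constant on
$\cD_n\cap\dom^\times H$;
\item $H\cong\diag(p_1,\dots,p_a,-q_1,\dots,-q_b)$ for some nonzero
$p_i,q_j\in\cQ$.
\end{enumerate}
In this case, $\sig H(X)=(a-b)n$ on $\cD_n\cap\dom^\times H$.
\end{mainthm}

This is Theorem~\ref{t:constant}. No assumption is made on the poles of $H$,
or on the points where $H(X)$ is singular. For $a=1$ and $b=0$ the statement
is the Positivstellensatz of \cite{Vol21}, which our proof does not use.

We first decompose $H$, up to Witt equivalence, into simple hermitian pencils
(Proposition~\ref{p:devissage}). This is an instance of the d\'evissage of
Quebbemann, Scharlau and Schulte \cite{QSS79}, which Sheiham \cite{She03}
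applied to quiver representations in order to classify Seifert forms of
boundary links. We then prove a dichotomy. Either a simple pencil changes its
signature at a point where any finitely many other simple pencils keep theirs
(Proposition~\ref{p:change}), or it satisfies a Lyapunov equation that makes
it block semidefinite (Proposition~\ref{p:lyapunov}). The separation argument
behind the second alternative is modelled on the one for free elliptic pencils
in \cite{KPV17}.

\begin{maincor}\label{cor:B}
Let $H,K$ be forms over $U$, and $r\in U^\times$.
\begin{enumerate}[\rm (a)]
\item $\sig H(X)=\sig K(X)$ for all $X\in\cD\cap\dom^\times H\cap\dom^\times K$
if and only if
\[
H\oplus(-K)\cong\diag(p_1,-q_1,\dots,p_m,-q_m)
\]
for some nonzero $p_i,q_i\in\cQ$.
\item $\det r(X)>0$ for all $X\in\cD\cap\dom^\times r$ if and only if $r$ is a
product of elements of $\cQ$ and multiplicative commutators.
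\end{enumerate}
\end{maincor}

Parts (a) and (b) are Corollaries~\ref{c:pfister} and~\ref{c:det}. The latter
is a real counterpart of the determinant criterion \cite[Theorem~A(b)]{KV26}.

Hermitian tuples cannot distinguish one sum of squares from another. The
missing information is supplied by indefinite inner products. An
\emph{indefinite point} is a pair $(J,X)$, where $J\in\Her_n$ is invertible and
$X\in(\C^{n\times n})^g$ satisfies $JX_i\in\Her_n$ for all $i$. Definite $J$
are allowed. If $H$ is a form and $X\in\dom^\times H$, then $(I\otimes J)H(X)$
is hermitian, and we denote its signature by $\sig_JH(X)$.

\begin{mainthm}\label{thm:C}
Two forms $H,K$ over $U$ of the same size are congruent if and only if
$\sig_JH(X)=\sig_JK(X)$ for all indefinite points $(J,X)$ with
$X\in\dom^\times H\cap\dom^\times K$.
\end{mainthm}

Theorem~\ref{thm:C} is proved as Theorem~\ref{t:sylvester}, which also gives a
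basis of the Witt group of $U$. Our last result shows that, stably, signatures
are the only obstruction to joining two hermitian tuples by a path that avoids
a free hypersurface.

\begin{mainthm}\label{thm:D}
Let $F$ be a square matrix over $R$ that is invertible over $U$, and let
$\Omega=\{X\in\cD\colon\det F(X)\ne0\}$. There are hermitian pencils
$L_1,\dots,L_p$, invertible at every point of $\Omega$, such that the following
are equivalent for $X,X'\in\Omega$ of the same size:
\begin{enumerate}[\rm (i)]
\item $\sig L_j(X)=\sig L_j(X')$ for $j=1,\dots,p$;
\item $X\oplus Y$ and $X'\oplus Y$ are joined by a path in $\Omega$, for some
$Y\in\Omega$.
\end{enumerate}
\end{mainthm}

This is Theorem~\ref{t:components} in Section~\ref{s:components}.

\subsection{Use of artificial intelligence}
This manuscript, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{s:prelim}

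We regard elements of $U$ as noncommutative rational functions \cite{KVV12}.
The domain of $r\in U$ in size $n$ is a Zariski open subset of
$(\C^{n\times n})^g$, and it is nonempty for all large $n$ \cite{DM17,CMMPY}. If
it contains $X$, then $r$ is also defined at all conjugates of $X$ and at
$X^{\oplus m}$, with the expected values. Furthermore, $r^*(X^*)=r(X)^*$. A
statement holds for \emph{generic} $X$ if it holds on a nonempty Zariski open
set in every large size.

Nonempty open subsets of $\Her_n^g$, such as $\cD_n$, are Zariski dense in
$(\C^{n\times n})^g$. More generally, a complex subvariety of codimension $k$
meets the hermitian tuples in a set of real codimension at least $k$. An
element of $\cQ$ is positive semidefinite at generic $X\in\cD$, so
\begin{equation}\label{e:proper}
\cQ\cap-\cQ=\{0\}.
\end{equation}

A form $H$ defines the sesquilinear map $H(u,v)=u^*Hv$ on the right $U$-space
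$U^d$. We use the following standard facts; see \cite[Chapter~7]{Sch85}. Every
form is congruent to a diagonal one. If a subspace $E$ is totally isotropic,
then $H$ is congruent to the direct sum of the form induced on $E^\perp/E$ and
$\dim E$ copies of the hyperbolic plane $\diag(1,-1)$. Two forms are
\emph{Witt equivalent} if they become congruent after adding hyperbolic planes
to each. By Witt's cancellation theorem, Witt equivalent forms of the same size
are congruent. The equivalence classes $[H]$ constitute the Witt group
$\Witt(U)$ under direct sum, with $-[H]=[-H]$.

Let $(J,X)$ be an indefinite point. Since $X_i^*=JX_iJ^{-1}$, we have
$Jr^*(X)=r(X)^*J$ for every $r$ defined at $X$. Hence,
\[
(I\otimes J)(S^*HS)(X)=S(X)^*(I\otimes J)H(X)S(X)
\]
whenever $S$ and $H$ are defined at $X$. It follows that
\begin{equation}\label{e:sig}
[H]=\sum_jm_j[H_j]\quad\implies\quad
\sig_JH(X)=\sum_jm_j\sig_JH_j(X)
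\end{equation}
for generic $X$. In fact, \eqref{e:sig} holds whenever $X$ lies in
$\dom^\times H$ and in all $\dom^\times H_j$. To see this, pass to
$(J^{\oplus m},X^{\oplus m})$ for large $m$, perturb it to a generic indefinite
point, and use that signatures are locally constant. We will pass from generic
to arbitrary points in this way without further comment.

A \emph{pencil} of size $d$ is $L=A_0+A_1x_1+\dots+A_gx_g$ with
$A_i\in\C^{d\times d}$. It is \emph{full} if it is invertible over $U$. Pencils
$L$ and $PLQ$ with $P,Q\in\GL_d(\C)$ are \emph{equivalent}. For a subspace
$W\subseteq\C^d$ put
\[
L[W]=A_0W+A_1W+\dots+A_gW.
\]
If $L$ is full, then $\dim L[W]\ge\dim W$, and we call $W$ \emph{tight} when
equality holds. The intersection of tight subspaces $W,W'$ is tight, because
\[
\dim L[W\cap W']+\dim L[W+W']\le\dim L[W]+\dim L[W'].
\]
A full pencil of size $d\ge1$ is \emph{simple} if $0$ and $\C^d$ are its only
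tight subspaces. For example, the constant pencil $1$ is simple. A maximal chain
of tight subspaces shows that every full pencil is equivalent to a block
triangular one with simple diagonal blocks. The next two lemmas are versions of
Schur's lemma.

\begin{lemma}\label{l:schur}
Let $L$ and $L'$ be simple pencils.
\begin{enumerate}[\rm (a)]
\item If $L'S=TL$ for complex matrices $S$ and $T$, then these are both zero or
both invertible. If moreover $L'=L$, then $S=T$ is a scalar matrix.
\item If $L$ is equivalent to $L^*$, then it is equivalent to a hermitian pencil.
\item If $L$ and $L'$ are hermitian and equivalent, then $L'\cong L$ or
$L'\cong-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We have $L[\ker S]\subseteq\ker T$ and $L'[\im S]\subseteq\im T$. The first
inclusion gives $\rk T\le\rk S$, and the second gives $\rk S\le\rk T$. Thus the
ranks agree, and $\ker S$ and $\im S$ are tight. This proves the first claim. If
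$L'=L$, apply it to $S-\lambda I$ and $T-\lambda I$, where $\lambda$ is an
eigenvalue of $S$.

(b): Let $L^*S=TL$ with $S,T$ invertible. Taking adjoints gives $L^*T^*=S^*L$.
Hence $L^*S_1=S_1^*L$ holds both for $S_1=S+T^*$ and for $S_1=\mathrm i(S-T^*)$.
One of these two matrices is nonzero, and so invertible by (a). For that choice,
$S_1^*L$ is hermitian and equivalent to $L$.

(c): Let $L'S=TL$ with $S,T$ invertible. Then $S^*L'S=S^*TL$ is hermitian, so
$S^*TL=LT^*S$. By (a), $S^*T=T^*S=cI$, where $c$ is real and nonzero. Thus,
$S^*L'S=cL$.
\end{proof}

\begin{lemma}\label{l:tight}
Let $L_1,\dots,L_\ell$ be pairwise inequivalent simple pencils of sizes
$d_1,\dots,d_\ell$, and let $W$ be a proper tight subspace for
$M=\bigoplus_jL_j^{\oplus a_j}$. Write vectors in $W$ as $w=(w_{jk})$ with
$w_{jk}\in\C^{d_j}$ and $1\le k\le a_j$. Then there are $j$ and scalars $c_k$,
not all zero, such that $\sum_kc_kw_{jk}=0$ for every $w\in W$.
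\end{lemma}

\begin{proof}
We may assume that $W$ is maximal among proper tight subspaces. Let $S$ and $T$
be the quotient maps modulo $W$ and $M[W]$, respectively. The induced pencil $M'$,
given by $M'S=TM$, is full, and it is simple by maximality. By
Lemma~\ref{l:schur}(a), $S$ vanishes on every summand of $M$ that is not
equivalent to $M'$. Since $S\ne0$, we can choose bases so that $M'=L_j$ for some
$j$. By the same lemma, $S$ acts on the $k$th copy of $\C^{d_j}$ as a scalar
$c_k$. Finally, $W=\ker S$.
\end{proof}

\begin{proposition}\label{p:devissage}
For every form $H$ there are pairwise inequivalent simple hermitian pencils
$L_1,\dots,L_\ell$ and $m_j\in\Z$ such that $[H]=\sum_jm_j[L_j]$.
\end{proposition}

\begin{proof}
Choose a linear representation $H=CL^{-1}B$, with a full pencil $L$ and complex
matrices $B,C$; see \cite{CR99}. Put
\[
M=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\qquad
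E=\begin{pmatrix}C^*\\ \frac12B\end{pmatrix},\qquad
N=\begin{pmatrix}-M&E\\E^*&0\end{pmatrix}.
\]
Then $E^*M^{-1}E=\frac12(H+H^*)=H$, so taking the Schur complement gives
$N\cong(-M)\oplus H$. As $[M]=0$, the full hermitian pencil $N$ satisfies
$[N]=[H]$.

We show by induction on the size $d$ of a full hermitian pencil $N$ that $[N]$ is
a sum of classes of simple hermitian pencils. Let $W$ be a minimal nonzero tight
subspace, and let $V$ be the orthogonal complement of $N[W]$ for the standard
inner product. Then $\dim V=d-\dim W$. The coefficients of $N$ are hermitian, so
$N[V]$ is orthogonal to $W$, and therefore $V$ is tight. Consequently, $W\cap V$
is either $0$ or $W$.

In the first case, $\C^d=W\oplus V$, and a constant congruence turns $N$ into the
direct sum of its compressions to $W$ and $V$. The former is simple by minimality
of $W$, and the induction hypothesis applies to the latter. In the second case,
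the $U$-span of $W$ is totally isotropic for $N$. By comparing dimensions, its
orthogonal complement is the $U$-span of $V$. Hence $N$ is Witt equivalent to the
full hermitian pencil induced on $V/W$, which has smaller size.

Lastly, equivalent summands can be collected using Lemma~\ref{l:schur}(c).
\end{proof}

\section{Sign changes}\label{s:change}

The goal of this section is to change the signature of one simple pencil while
keeping the signatures of the others (Proposition~\ref{p:change}). The main tool
is a dimension count, which shows that degenerate kernel vectors are rare in
large sizes.

It is convenient to evaluate a pencil $L=A_0+\sum_{i\ge1}A_ix_i$ also at
$Z=(Z_0,\dots,Z_g)\in(\C^{n\times n})^{g+1}$, by
\[
L(Z)=\sum_{i=0}^gA_i\otimes Z_i.
\]
A $g$-tuple $X$ is identified with $(I,X)$. The \emph{components} of
$v=\sum_\alpha e_\alpha\otimes v_\alpha\in\C^d\otimes\C^n$ are the vectors
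$v_1,\dots,v_d\in\C^n$. We call $Z$ a \emph{nondegenerate zero} of $L$ if
$\ker L(Z)$ contains a vector with linearly independent components.

Fix pairwise inequivalent simple pencils $L_1,\dots,L_\ell$ of sizes
$d_1,\dots,d_\ell$, and let
\[
\nu(Z)=\sum_j\dim\ker L_j(Z).
\]
A family of subspaces $K_j\subseteq\C^{d_j}\otimes\C^n$ is \emph{nondegenerate} if,
after choosing a basis of each $K_j$, the $\sum_jd_j\dim K_j$ components of all the
basis vectors are linearly independent. This does not depend on the bases. We say
that $Z$ is \emph{regular} if the family of kernels $\ker L_j(Z)$ is nondegenerate.

\begin{lemma}\label{l:codim}
The following hold in $(\C^{n\times n})^{g+1}$, and also in its affine subspace
given by $Z_0=I$.
\begin{enumerate}[\rm (a)]
\item For every $a\in\N$ there is $c$, independent of $n$, with the following
property. The tuples $Z$ that admit a degenerate family $K_j\subseteq\ker L_j(Z)$
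with $\sum_j\dim K_j\le a$ lie in a subvariety of codimension at least $n-c$.
\item For large $n$, the subvariety $\{Z\colon\nu(Z)\ge2\}$ has codimension at
least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying all $Z_i$ on the left by one invertible matrix does not change the
kernels. Thus the part of either set where $Z_0$ is invertible is the product of
$\GL_n(\C)$ and the part where $Z_0=I$. It therefore suffices to work in
$(\C^{n\times n})^{g+1}$.

(a): Fix the dimensions $a_j=\dim K_j$, for which there are finitely many choices.
Let $M=\bigoplus_jL_j^{\oplus a_j}$ have size $D$ and coefficients $B_0,\dots,B_g$.
Choose bases of the $K_j$, and use the components of the basis vectors as the rows
of a $D\times n$ matrix $V$. The inclusions $K_j\subseteq\ker L_j(Z)$ then read
\begin{equation}\label{e:kernel}
\sum_{i=0}^gB_iVZ_i^\intercal=0.
\end{equation}
Let $W\subseteq\C^D$ be the column space of $V$, and $w=\dim W$. As $Z$ varies, the
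left-hand side of \eqref{e:kernel} runs through all matrices with columns in $M[W]$.
For fixed $V$, equation \eqref{e:kernel} thus imposes $n\dim M[W]$ independent linear
conditions on $Z$.

Degeneracy of the family means that $W\ne\C^D$. If $W$ were tight,
Lemma~\ref{l:tight} would give a linear dependence among the basis vectors of some
$K_j$. Hence, $\dim M[W]\ge w+1$. The $D\times n$ matrices of rank $w$ form a variety
of dimension at most $w(n+D)$. Consequently, the tuples $Z$ in question form a
constructible set of codimension at least
\[
n(w+1)-w(n+D)\ge n-D^2.
\]

(b): If $\nu(Z)\ge2$, choose $K_j\subseteq\ker L_j(Z)$ with $\sum_j\dim K_j=2$. By (a)
we only need to consider nondegenerate families, for which $W=M[W]=\C^D$. The pairs
$(Z,V)$ that satisfy \eqref{e:kernel} and $\rk V=D$ form a variety of dimension
$(g+1)n^2$. The two basis vectors can be rescaled independently, so every nonempty
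fibre of the projection to $Z$ has dimension at least $2$.
\end{proof}

At a regular point, the zero eigenvalues can be moved independently of each other.

\begin{lemma}\label{l:move}
Let $Z\in\Her_n^{g+1}$ be regular, put $K_j=\ker L_j(Z)$, and assume that $L_j$ is
hermitian whenever $K_j\ne0$. Given hermitian forms $S_j$ on the complex spaces $K_j$,
there is $Y\in\Her_n^{g+1}$ such that the compression of $L_j(Y)$ to $K_j$ equals $S_j$
for all $j$. If $Z_0=I$, one can take $Y_0=0$.
\end{lemma}

\begin{proof}
Let $A^j_0,\dots,A^j_g$ be the coefficients of $L_j$, and let $(v^{jk})_k$ be a basis of
$K_j$. The components $v^{jk}_\alpha$ are linearly independent, so a hermitian form on
$\C^n$ can be prescribed arbitrarily on them. In particular, there are $Y_i\in\Her_n$
with
\[
(v^{jk}_\alpha)^*\,Y_i\,v^{jl}_\beta
=c_j\,S_j(v^{jk},v^{jl})\,\overline{(A^j_i)_{\alpha\beta}},
\qquad\text{where}\quad
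c_j^{-1}=\sum_{i,\alpha,\beta}|(A^j_i)_{\alpha\beta}|^2.
\]
Multiplying by $(A^j_i)_{\alpha\beta}$ and summing over $i,\alpha,\beta$ gives
$(v^{jk})^*L_j(Y)v^{jl}=S_j(v^{jk},v^{jl})$.

If $Z_0=I$, replace each $Y_i$ by $Y_i-\frac12(Y_0Z_i+Z_iY_0)$. This subtracts
$\frac12\big((I\otimes Y_0)L_j(Z)+L_j(Z)(I\otimes Y_0)\big)$ from $L_j(Y)$, and the
compression of this matrix to $K_j$ is zero.
\end{proof}

We combine Lemma~\ref{l:move} with an elementary consequence of the Schur complement
formula. Let $A$ and $B$ be hermitian matrices such that the compression $S$ of $B$ to
$\ker A$ is nonsingular. Then for all small $t>0$,
\begin{equation}\label{e:perturb}
A+tB\ \text{ is invertible}\qquad\text{and}\qquad\sig(A+tB)=\sig A+\sig S.
\end{equation}
The bound on $t$ is uniform when $B$ ranges over a compact set of such matrices.

\begin{proposition}\label{p:change}
Let $L_1,\dots,L_\ell$ be pairwise inequivalent simple hermitian pencils. Let either
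$\cO_n=\cD_n$ for all $n$, or $\cO_n=\Her_n^{g+1}$ for all $n$. Suppose that $L_1$ has a
nondegenerate zero in some $\cO_m$. Then for every large $n$ there are
$Z^+,Z^-\in\cO_n$ at which all $L_j$ are invertible, and
\[
\sig L_1(Z^+)=\sig L_1(Z^-)+2,\qquad
\sig L_j(Z^+)=\sig L_j(Z^-)\quad\text{for }j\ge2.
\]
\end{proposition}

\begin{proof}
Let $Z'\in\cO_m$ be a nondegenerate zero of $L_1$, and put $a=\nu(Z')$ and $d=d_1$. For
large $n$ there is $Y'\in\cD_{n-m}$ at which all $L_j$ are invertible. Then
$Z'\oplus Y'\in\cO_n$ satisfies $\nu(Z'\oplus Y')=a$, and the kernel of $L_1(Z'\oplus Y')$
contains a vector $v_0$ with linearly independent components. Note that $a$ does not
depend on $n$.

Let $N$ be the real dimension of $\cO_n$, which is an open subset of a real affine space.
The orbit of $v_0$ under the unitary group of $\C^n$ is a manifold of dimension
$n^2-(n-d)^2=2dn-d^2$. For $v$ in this orbit, the equation $L_1(Z)v=0$ defines a nonempty
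affine subspace of real codimension at most $2dn$, and the unitary group permutes these
subspaces transitively. Thus the pairs $(Z,v)$ with $L_1(Z)v=0$ and $v$ in the orbit form a
manifold of dimension at least $N-d^2$.

The conditions $Z\in\cO_n$ and $\nu(Z)\le a$ define a nonempty open semialgebraic subset of
this manifold. On this subset, the fibres of the projection to $Z$ have real dimension at
most $2a$. Therefore,
\[
\dim\{Z\in\cO_n\colon\det L_1(Z)=0,\ \nu(Z)\le a\}\ge N-d^2-2a.
\]
By Lemma~\ref{l:codim}(a), the points of this set that are not regular lie in a set of
dimension at most $N-n+c$. Hence for large $n$ there is a regular $Z\in\cO_n$ with
$\det L_1(Z)=0$.

Apply Lemma~\ref{l:move} at $Z$ twice. For the direction $Y^+$, let all $S_j$ be positive
definite. For the direction $Y^-$, change $S_1$ to a nonsingular form with exactly one
negative eigenvalue. If $\cO_n=\cD_n$, take $Y_0^\pm=0$. By \eqref{e:perturb}, the tuples
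$Z^\pm=Z+tY^\pm$ have the required properties for small $t>0$.
\end{proof}

\section{Constant signature}\label{s:constant}

Here we describe the simple hermitian pencils without nondegenerate zeros in $\cD$
(Proposition~\ref{p:lyapunov}), and deduce the structure of forms with constant signature
(Theorem~\ref{t:constant}). The local-global principles for signatures and for positive
determinants follow (Corollaries~\ref{c:pfister} and~\ref{c:det}).

Call a form $H$ of size $d$ \emph{polarised} if there are subspaces $E_+,E_-\subseteq U^d$
such that
\[
\dim E_++\dim E_-\ge d,\qquad \pm H(u,u)\in\cQ\quad\text{for all }u\in E_\pm.
\]
We do not require $E_+$ and $E_-$ to be orthogonal or anisotropic.

\begin{lemma}\label{l:polarised}
\begin{enumerate}[\rm (a)]
\item Being polarised depends only on the Witt class, and the polarised classes form a
subgroup of $\Witt(U)$.
\item A form is polarised if and only if it is congruent to a diagonal form with entries in
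$\cQ\cup-\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cQ$ is closed under addition, and $s^*\cQ s\subseteq\cQ$ for $s\in U$. Hence direct
sums and negatives of polarised forms are polarised, and so are diagonal forms with entries
in $\cQ\cup-\cQ$. In particular, this applies to the hyperbolic plane.

(a): It remains to show that hyperbolic planes can be removed. Let $H$ be polarised and let
$u\ne0$ satisfy $H(u,u)=0$. We claim that the form on $u^\perp/uU$ is polarised. It suffices
to check that the image of $E_\pm\cap u^\perp$ in $u^\perp/uU$ has dimension at least
$\dim E_\pm-1$. By symmetry, consider $E_+$. If $u\notin E_+$, then $E_+\cap u^\perp$ maps
injectively, and the bound is clear.

If $u\in E_+$, it is enough to show that $E_+\subseteq u^\perp$. Suppose that $c=H(u,w)\ne0$
for some $w\in E_+$. Choose $s\in U$ with $c^*s=-\frac12(H(w,w)+1)$. Then
\[
H(w+us,w+us)=H(w,w)+c^*s+s^*c=-1
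\]
lies in $\cQ$, contrary to \eqref{e:proper}.

(b): Let $H$ be polarised. After splitting off hyperbolic planes, we may assume by (a) that
$H$ is anisotropic. Then $E_+\cap E_-=0$ by \eqref{e:proper}, so $U^d=E_+\oplus E_-$. Write
$v\in E_+^\perp$ as $v=v_++v_-$ accordingly. Since $v$ is orthogonal to $v_+$,
\[
H(v,v)=H(v_-,v_-)-H(v_+,v_+)\in-\cQ.
\]
Anisotropy also gives $U^d=E_+\oplus E_+^\perp$. Orthogonal bases of $E_+$ and $E_+^\perp$ now
yield the desired diagonalisation.
\end{proof}

The next proposition is the second half of the dichotomy. Its final step is the classical
inertia argument for Lyapunov equations \cite{OS62}, applied to all coefficients of a pencil
at once.

\begin{proposition}\label{p:lyapunov}
A simple hermitian pencil of size $d$ without a nondegenerate zero in $\cD_d$ is polarised.
\end{proposition}

\begin{proof}
Let $L$ be such a pencil, with coefficients $A_0,\dots,A_g$. Let $P=1\oplus\Lambda$, with
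coefficients $P_0=I,P_1,\dots,P_g$. Consider the nonempty open convex cone
\[
\cC=\{T\in\Her_d^{g+1}\colon P(T)\succ0\}
\]
and the real-linear map
\[
\varphi\colon\Her_d^{g+1}\to\C^{d\times d},\qquad
\varphi(T)=\sum_{i=0}^gA_iT_i^\intercal.
\]
We claim that $0\notin\varphi(\cC)$. Suppose that $\varphi(T)=0$ for some $T\in\cC$. This means
that $L(T)\omega=0$, where $\omega=\sum_\alpha e_\alpha\otimes e_\alpha$. Since $T_0\succ0$, we can
write $T_0=G^*G$ with $G$ invertible, and put $X_i=(G^*)^{-1}T_iG^{-1}$. Then $X\in\cD_d$, and
$L(X)$ annihilates $(I\otimes G)\omega$. The components of this vector are the columns of $G$, so
$X$ is a nondegenerate zero, a contradiction.

The convex set $\varphi(\cC)$ is open in the real space $\im\varphi$ and misses $0$. Hence there is
$D\in\C^{d\times d}$ such that $\operatorname{Re}\tr(D\varphi(T))>0$ for all $T\in\cC$. In terms of
the hermitian matrices $B_i=DA_i+A_iD^*$, this says that
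\[
\sum_{i=0}^g\tr(B_iT_i^\intercal)>0\qquad\text{whenever }P(T)\succ0.
\]
The image of $T\mapsto P(T)$ contains a positive definite matrix. By conic duality
\cite[Corollary~16.3.2]{Roc70}, the above functional therefore equals
$T\mapsto\tr(\Gamma P(T))$ for some $\Gamma\succeq0$. Write $\Gamma=\sum_k\gamma_k\gamma_k^*$ and
$\gamma_k=(V_k\otimes I)\omega$ with $V_k\in\C^{(e+1)\times d}$. Since
$\gamma_k^*(P_i\otimes T_i)\gamma_k=\tr(V_k^*P_iV_kT_i^\intercal)$, we obtain
$B_i=\sum_kV_k^*P_iV_k$ for all $i$. That is,
\begin{equation}\label{e:lyapunov}
DL+LD^*=\sum_kV_k^*PV_k\ne0.
\end{equation}

Next, $D$ has no eigenvalues on the imaginary axis. Indeed, adding an imaginary multiple of $I$ to
$D$ does not affect \eqref{e:lyapunov}, so it suffices to show that $W=\ker D^*$ is zero. For
$w\in W$, the constant term of \eqref{e:lyapunov} gives $\sum_k\|V_kw\|^2=0$. Applying
\eqref{e:lyapunov} to $w$ then gives $DA_iw=0$ for $i=0,\dots,g$. Thus $L[W]\subseteq\ker D$, and $W$
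is tight. We have $W\ne\C^d$ because $D\ne0$ by \eqref{e:lyapunov}. As $L$ is simple, $W=0$.

Consequently, $\C^d=E_+\oplus E_-$, where $E_+$ and $E_-$ are the spectral subspaces of $D^*$ for the
open right and left half-plane. Let the columns of $\iota$ be a basis of $E_+$. Then
$D^*\iota=\iota C$ for a matrix $C$ with spectrum in the open right half-plane, and
$L_+=\iota^*L\iota$ satisfies
\[
C^*L_++L_+C=\sum_k(V_k\iota)^*P(V_k\iota).
\]
Integrating the derivative of $\exp(-tC^*)L_+\exp(-tC)$ coefficientwise gives
\[
L_+=\sum_k\int_0^\infty V_k(t)^*PV_k(t)\,dt,\qquad V_k(t)=V_k\iota\exp(-tC).
\]
A pencil $V^*PV$ depends linearly on the positive semidefinite matrix $vv^*$, where the vector $v$
lists the entries of $V$. An integral of positive semidefinite matrices is a finite sum of such rank
one terms. Hence $L_+$ is a finite sum of pencils $V^*PV$, and so $u^*Lu\in\cQ$ for all $u$ in the
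$U$-span of $E_+$. Equation \eqref{e:lyapunov} is unchanged when $(L,D)$ is replaced by $(-L,-D)$.
The same argument thus shows that $-u^*Lu\in\cQ$ on the $U$-span of $E_-$.
\end{proof}

\begin{theorem}\label{t:constant}
Let $H$ be a form over $U$. The function $\sig H(X)$ is constant on $\cD_n\cap\dom^\times H$ for
every $n$ if and only if
\[
H\cong\diag(p_1,\dots,p_a,-q_1,\dots,-q_b)
\]
for some nonzero $p_i,q_j\in\cQ$. In this case, the constant is $(a-b)n$.
\end{theorem}

\begin{proof}
$(\impliedby)$ A nonzero element of $\cQ$ is positive definite at generic $X\in\cD$. By
\eqref{e:sig}, we have $\sig H(X)=(a-b)n$ at generic points of $\cD$, and hence on all of
$\cD_n\cap\dom^\times H$ for every $n$.

$(\implies)$ Write $[H]=\sum_jm_j[L_j]$ as in Proposition~\ref{p:devissage}, with all $m_j\ne0$.
Suppose that one of the pencils, say $L_1$, has a nondegenerate zero in $\cD$. For large $n$,
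Proposition~\ref{p:change} provides two points $X^\pm\in\cD_n$. Its conclusion persists under small
perturbations, so we may assume that $X^\pm\in\dom^\times H$. Then \eqref{e:sig} gives
\[
\sig H(X^+)-\sig H(X^-)=2m_1\ne0,
\]
contrary to the hypothesis. By Proposition~\ref{p:lyapunov}, every $L_j$ is therefore polarised.
Lemma~\ref{l:polarised} shows that $H$ is polarised and has the asserted diagonalisation.
\end{proof}

By \eqref{e:sig}, the Witt classes whose signature vanishes on $\cD$ form a subgroup of
$\Witt(U)$. We can now determine this subgroup, as well as the quotient, which is the group of all
signature functions on $\cD$.

\begin{corollary}\label{c:pfister}
\begin{enumerate}[\rm (a)]
\item Forms $H$ and $K$ have the same signature on $\cD\cap\dom^\times H\cap\dom^\times K$ if and
only if $H\oplus(-K)\cong\diag(p_1,-q_1,\dots,p_m,-q_m)$ for some nonzero $p_i,q_i\in\cQ$.
\item The group of signature functions on $\cD$ is free abelian. A basis consists of the signature
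of $1$ and the signatures of the simple hermitian pencils with a nondegenerate zero in $\cD$, one
from each equivalence class.
\end{enumerate}
\end{corollary}

\begin{proof}
(a): Apply Theorem~\ref{t:constant} to $H\oplus(-K)$.

(b): The signature of a polarised form is an integer multiple of the signature of $1$. Thus the
listed functions generate the group, by Propositions~\ref{p:devissage} and~\ref{p:lyapunov} and
Lemma~\ref{l:schur}(c). In a relation between them, Proposition~\ref{p:change} forces the coefficient
of every pencil with a nondegenerate zero to vanish. The coefficient of $1$ then vanishes too.
\end{proof}

The same dichotomy controls the sign of the determinant.

\begin{corollary}\label{c:det}
Let $r\in U^\times$. Then $\det r(X)>0$ on $\cD\cap\dom^\times r$ if and only if $r$ is a product of
elements of $\cQ$ and multiplicative commutators.
\end{corollary}

\begin{proof}
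$(\impliedby)$ Such a product has positive determinant at generic points of $\cD$. If
$X\in\cD\cap\dom^\times r$, continuity at $X^{\oplus m}$ gives $\det r(X)^m>0$ for all large $m$.
Hence, $\det r(X)>0$.

$(\implies)$ Let $\bar s$ denote the class of $s\in U^\times$ in the abelianisation of $U^\times$, and
let $\Det$ be the Dieudonn\'e determinant. If $\Det M=\bar s$, Gaussian elimination shows that
$\Det M^*=\overline{s^*}$ and that $\det M(X)=\det s(X)$ for generic $X$. A linear representation
$r=cL^{-1}b$ gives
\[
\Det\begin{pmatrix}L&b\\-c&0\end{pmatrix}=\bar r\,\Det L.
\]
After triangularising both pencils, we obtain
\begin{equation}\label{e:dieudonne}
\bar r=\bar\gamma\,\prod_j(\Det L_j)^{m_j},
\end{equation}
where $\bar\gamma$ is the class of some $\gamma\in\C^\times$, the $L_j$ are pairwise inequivalent
simple pencils, and $m_j\in\Z$. We allow $m_j=0$. By Lemma~\ref{l:schur}(b) we may thus assume that
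the list contains $1$ and is closed under $L\mapsto L^*$.

Let $n$ be large. By Lemma~\ref{l:codim}(b), the nonconstant homogeneous polynomials $\det L_j(Z)$
are pairwise coprime. One of them is $\det Z_0$, so $\det L_j(X)$ is nonconstant whenever $L_j\ne1$.
The polynomials $\det L_j(X)$ are pairwise coprime by the same lemma. As $\det r$ is real on the
Zariski dense set $\cD_n\cap\dom^\times r$, the rational functions $\det r(X)$ and $\det r^*(X)$
coincide. By unique factorisation, $L_j$ and $L_j^*$ have the same exponent in \eqref{e:dieudonne}.
The pencils that are not hermitian therefore contribute a factor of the form $\overline{s^*s}$.

Now let $L_j$ be hermitian with a nondegenerate zero in $\cD$. Apply Proposition~\ref{p:change} to
the hermitian members of the list, and perturb the resulting points to generic ones. Between these two
points, $\det L_j$ changes sign, while the determinants of the other hermitian members do not. Hence
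$m_j$ is even, and $(\Det L_j)^{m_j}$ is again of the form $\overline{s^*s}$.

The remaining $L_j$ are polarised by Proposition~\ref{p:lyapunov}. By Lemma~\ref{l:polarised}(b),
their Dieudonn\'e determinants are represented, up to sign, by products of elements of $\cQ$. Note
that $\cQ\setminus\{0\}$ is closed under inversion, since $p^{-1}=(p^{-1})^*pp^{-1}$. Altogether,
$r$ equals $\delta p_1\cdots p_k$ modulo commutators, where $\delta\in\C^\times$ and $p_i\in\cQ$.
Taking determinants gives $\delta^n>0$ for all large $n$. Thus $\delta>0$, and so $\delta\in\cQ$.
\end{proof}

\section{Indefinite evaluations}\label{s:indefinite}

Once indefinite inner products are admitted, the second alternative of the dichotomy disappears, and
every simple hermitian pencil changes signature. This leads to a law of inertia over $U$.

\begin{theorem}\label{t:sylvester}
\begin{enumerate}[\rm (a)]
\item The group $\Witt(U)$ is free abelian. A basis is given by the simple hermitian pencils, one from
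each equivalence class.
\item Forms $H$ and $K$ of the same size are congruent if and only if $\sig_JH(X)=\sig_JK(X)$ for all
indefinite points $(J,X)$ with $X\in\dom^\times H\cap\dom^\times K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Indefinite points correspond to the tuples $Z\in\Her_n^{g+1}$ with $Z_0$ invertible, through
$Z=(J,JX_1,\dots,JX_g)$. Under this correspondence, $\sig_JL(X)=\sig L(Z)$ for every hermitian pencil
$L$.

Let $L_1,\dots,L_\ell$ be pairwise inequivalent simple hermitian pencils, and suppose that
\begin{equation}\label{e:relation}
\sum_jm_j\sig_JL_j(X)=0
\end{equation}
at generic indefinite points. We claim that all $m_j$ vanish. By symmetry it suffices to treat $m_1$.
After adding a term with coefficient $0$, we may assume that one of the $L_j$ is equivalent to $1$.
The zero tuple in $\Her_{d_1}^{g+1}$ is a nondegenerate zero of $L_1$. Thus
Proposition~\ref{p:change} applies with $\cO_n=\Her_n^{g+1}$, and yields tuples $Z^\pm$ of any large
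size. All $L_j(Z^\pm)$ are invertible, and in particular so are $Z_0^\pm$. After a small perturbation,
$Z^+$ and $Z^-$ are generic indefinite points. Subtracting the two instances of \eqref{e:relation}
gives $2m_1=0$, as claimed.

(a): The listed classes generate $\Witt(U)$ by Proposition~\ref{p:devissage} and
Lemma~\ref{l:schur}(c). They are independent by \eqref{e:sig} and the claim.

(b): Congruent forms have the same signatures by \eqref{e:sig}. Conversely, suppose that the
signatures agree, and write $[H]-[K]=\sum_jm_j[L_j]$ as in Proposition~\ref{p:devissage}. Then
\eqref{e:relation} holds, so $[H]=[K]$. Witt's cancellation theorem gives $H\cong K$.
\end{proof}

Taking $K$ constant gives an exact criterion for spectral factorisation with a square factor.

\begin{corollary}\label{c:factor}
Let $H$ be a form of size $a+b$. Then $H=S^*\diag(I_a,-I_b)S$ for some $S\in\GL_{a+b}(U)$ if and only
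if $\sig_JH(X)=(a-b)\sig J$ for all indefinite points $(J,X)$ with $X\in\dom^\times H$.
\end{corollary}

\begin{remark}\label{r:torsion}
Over a formally real field, Pfister's theorem says that the forms with vanishing signatures are the
torsion elements of the Witt group. Equivalently, they are generated by the forms $\diag(c,-cp)$,
where $c\ne0$ and $p$ is a nonzero sum of squares. Only the second description has a free analogue.
The group $\Witt(U)$ is torsion-free, while by Corollary~\ref{c:pfister}(a) the classes with vanishing
signature on $\cD$ are generated by the forms $\diag(1,-p)$ with $0\ne p\in\cQ$. These classes need not
be zero. For example, let $p=1+x_1^2+x_2^2$ and
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X_1=\begin{pmatrix}3&0\\0&0\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&2\\-2&0\end{pmatrix}.
\]
Then $(J,X)$ is an indefinite point and $Jp(X)=\diag(6,3)$. Thus $\sig_Jp(X)=2$, whereas $\sig J=0$. In
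particular, hermitian tuples do not suffice in Theorem~\ref{t:sylvester}(b).
\end{remark}

\section{Connected components}\label{s:components}

In this section we prove the free version of Mah\'e's theorem \cite{Mah82}. The point is that all
crossings of the singular locus of one simple pencil have the same effect on connected components, up
to direct summands.

Let $F$ be a square matrix over $R$ that is invertible over $U$, and put
$\Omega=\{X\in\cD\colon\det F(X)\ne0\}$. By linearisation \cite[Section~5.8]{Coh}, we have
$F\oplus I=PLQ$ for a full pencil $L$ and matrices $P,Q$ that are invertible over $R$. Triangularise
$L$, and let $L_1,\dots,L_\ell$ represent the equivalence classes of its simple diagonal blocks and of
their adjoints. By Lemma~\ref{l:schur}(b), we can choose them so that $L_1,\dots,L_p$ are hermitian and
the others come in pairs of distinct, mutually adjoint pencils. In the notation of
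Section~\ref{s:change},
\[
\Omega=\{X\in\cD\colon\nu(X)=0\}.
\]

\begin{theorem}\label{t:components}
Let $X,X'\in\Omega$ have the same size. Then $\sig L_j(X)=\sig L_j(X')$ for $j=1,\dots,p$ if and only
if there is $Y\in\Omega$ such that $X\oplus Y$ and $X'\oplus Y$ are joined by a path in $\Omega$.
\end{theorem}

\begin{proof}
$(\impliedby)$ The signatures are additive under direct sums and locally constant on $\Omega$.

$(\implies)$ The path components of $\Omega$ form a semigroup under direct sum. It is commutative
because unitary groups are connected. Let $\langle X\rangle$ denote the class of $X\in\Omega$ in its
Grothendieck group. We have to prove that $\langle X\rangle=\langle X'\rangle$.

Call $Z\in\cD$ a \emph{wall point} if it is regular and $\nu(Z)=1$. A pencil and its adjoint are
singular at the same hermitian tuples, so the unique $L_j$ that is singular at $Z$ is hermitian. We
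call $j$ the \emph{type} of $Z$. By Lemma~\ref{l:move}, the simple eigenvalue of $L_j$ that vanishes at
$Z$ has nonzero differential. Hence the complement of $\Omega$ is a smooth hypersurface near $Z$. Let
$Z^+$ and $Z^-$ be nearby points on the sides where this eigenvalue is positive and negative,
respectively, and put
\[
\delta(Z)=\langle Z^+\rangle-\langle Z^-\rangle.
\]

We claim that $\delta(Z)$ depends only on the type. Let $Z_1$ and $Z_2$ be wall points of type $j$. Then
$Z=Z_1\oplus Z_2$ is regular, $K=\ker L_j(Z)$ has dimension $2$, and the other pencils are invertible at
$Z$. Consider the hermitian directions $E=(0,E_1,\dots,E_g)$ for which the compression of $L_j(E)$ to
$K$ has one positive and one negative eigenvalue. Such forms on $K$ make up a connected set, and the
compression map is a linear surjection by Lemma~\ref{l:move}. Hence these directions form a connected
open set. It contains a block diagonal direction that points to the positive side at $Z_1$ and to the
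negative side at $Z_2$, and also the opposite direction. Join the two by a path of such directions.
By \eqref{e:perturb}, for small $t>0$ the points $Z+tE$ trace a path in $\Omega$. Consequently,
\[
\langle Z_1^+\rangle+\langle Z_2^-\rangle=\langle Z_1^-\rangle+\langle Z_2^+\rangle,
\]
which proves the claim. Write $\delta_j$ for the common value, and set $\delta_j=0$ if there are no wall
points of type $j$.

After adding a common direct summand to $X$ and $X'$, we may assume that their size $n$ is large. By
Lemma~\ref{l:codim}, the points of $\cD_n\setminus\Omega$ that are not wall points lie in a real
algebraic set of codimension at least $2$. Its complement in the convex open set $\cD_n$ is connected and
dense. After a small perturbation of $X$ and $X'$, we can therefore join them by a smooth path in $\cD_n$
that leaves $\Omega$ only at finitely many wall points, and crosses the wall transversally at each of
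them. A crossing of type $j$ changes the class by $\pm\delta_j$ and the signature of $L_j$ by $\pm2$,
with the same sign. It does not change the other signatures. Summing over all crossings gives
\[
\langle X'\rangle-\langle X\rangle
=\sum_{j=1}^p\frac{\sig L_j(X')-\sig L_j(X)}{2}\,\delta_j=0.\qedhere
\]
\end{proof}

\end{document}
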